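\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MG}{\mathbf{MG}_2}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{$\inf(\MG\setminus\DD)=(1+\sqrt5)/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirichlet spectrum $\DD$ records how much Dirichlet's approximation theorem can be improved for individual irrational numbers. The Mordell--Gruber spectrum $\MG$ records the areas of the largest empty symmetric rectangles of planar lattices. One has $\DD\subset\MG$, and the two sets have the same discrete part, which accumulates at $\kappa_0=(1+\sqrt5)/4$.

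We prove that the two spectra are different, and that they differ in every interval $(\kappa_0,\kappa_0+\varepsilon)$. More precisely, we construct explicit Cantor sets in $\MG\setminus\DD$ converging to $\kappa_0$. We also show that, as $\varepsilon\to0$, the Hausdorff dimension of $(\MG\setminus\DD)\cap(\kappa_0,\kappa_0+\varepsilon)$ is asymptotic to $\log|\log\varepsilon|/|\log\varepsilon|$, and to one half of the dimension of either spectrum in this interval.
\end{abstract}

\maketitle

\section{Introduction}

The (one-dimensional) Dirichlet spectrum and the (planar) Mordell--Gruber spectrum are the sets
\[
\DD:=\Big\{d(\alpha):=\limsup_{T\to\infty}\ T\min_{1\le q\le T}\|q\alpha\|\ :\ \alpha\notin\QQ\Big\}
\]
and
\[
\MG:=\Big\{\kappa(\Lambda):=\sup_{\mathcal R}\frac{\operatorname{area}(\mathcal R)}{4\operatorname{covol}(\Lambda)}\ :\ \Lambda\subset\RR^2\text{ a lattice}\Big\}.
\]
Here $\|\cdot\|$ is the distance to the nearest integer, and $\mathcal R$ runs over the rectangles $[-r_1,r_1]\times[-r_2,r_2]$ whose interior meets $\Lambda$ only at the origin. Thus $d(\alpha)$ is the best asymptotic constant in Dirichlet's theorem for $\alpha$, and $\kappa(\Lambda)$ is the best constant in Minkowski's theorem on linear forms for $\Lambda$.

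The study of these constants goes back to Mordell \cite{Mordell} and Szekeres \cite{Szekeres} in 1937. Both spectra begin at $(5+\sqrt5)/10$, and both continue with the same increasing sequence of quadratic irrationals, whose limit is
\[
\kappa_0:=\frac{1+\sqrt5}{4}=0.8090\dots
\]
See Lesca \cite{Lesca} and Divi\v{s} \cite{Divis} for the classical theory of $\DD$, and Gruber \cite{Gruber} and Shapira--Weiss \cite{SW} for $\MG$. Ivanov \cite{Ivanov} estimated the origin of the interval with which $\DD$ ends. Lavrov \cite{Lavrov} has recently improved these estimates and obtained new results on gaps and isolated points. The inclusion $\DD\subset\MG$ is proved in Zhang \cite{Zhang}, where the pair is compared with the Lagrange and Markov spectra $L\subset M$. By contrast with $\DD$, the Dirichlet spectra of higher dimension are intervals \cite{AW}.

Freiman \cite{Freiman} showed in 1968 that $L\neq M$. To our knowledge, it had not been decided whether $\DD=\MG$. We show that the inclusion is strict, and that this happens as early as it can.

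\begin{theorem}\label{t.inf}
Every interval $(\kappa_0,\kappa_0+\varepsilon)$, $\varepsilon>0$, contains a Mordell constant that is not a Dirichlet constant. Thus $\DD\ne\MG$, and $\inf(\MG\setminus\DD)=\kappa_0$.
\end{theorem}

The corresponding statement for the Lagrange and Markov spectra, $\inf(M\setminus L)=3$, is due to Erazo, Lima, Matheus, Moreira and Vieira \cite{ELMMV}.

\subsection{Symbolic description of the two spectra}
For $\theta=(a_i)_{i\in\ZZ}\in(\NN^*)^\ZZ$, define the \emph{value} of the \emph{cut} between $a_{i-1}$ and $a_i$ by
\[
\lambda_i(\theta):=[a_i;a_{i+1},a_{i+2},\dots]\cdot[a_{i-1};a_{i-2},a_{i-3},\dots].
\]
Put $m(\theta):=\sup_i\lambda_i(\theta)$ and
\[
\cM:=\{m(\theta)<\infty:\theta\in(\NN^*)^\ZZ\},\qquad
\cD:=\Big\{\limsup_{i\to+\infty}\lambda_i(\theta)<\infty:\theta\in(\NN^*)^\ZZ\Big\}.
\]
We use the following classical description (see \cite{Divis,Gruber,SW,Zhang}): with $\psi(t):=t/(1+t)$,
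\begin{equation}\label{e.perron}
\DD=\psi(\cD)\cup\{1\},\qquad \MG=\psi(\cM)\cup\{1\}.
\end{equation}
It expresses the fact that a maximal empty rectangle is bounded by two consecutive relative minima of the lattice. The point $\kappa_0$ is the image under $\psi$ of
\[
\tau:=2+\sqrt5=\varphi^3,\qquad\text{where }\varphi:=\frac{1+\sqrt5}2 .
\]

\subsection{Fractal geometry of $\MG\setminus\DD$ near $\kappa_0$}
Theorem \ref{t.inf} follows from a quantitative result. Let $W$ be the Lambert function, that is, the inverse of $z\mapsto ze^z$ on $[0,\infty)$. Set
\[
\Delta(\varepsilon):=\frac{W\big(|\log\varepsilon|/\log\varphi^2\big)}{|\log\varepsilon|}
=\frac{\log|\log\varepsilon|-\log\log|\log\varepsilon|+O(1)}{|\log\varepsilon|}.
\]

\begin{theorem}\label{t.dim}
Let $J_\varepsilon:=(\kappa_0,\kappa_0+\varepsilon)$. As $\varepsilon\to0$,
\[
\Delta(\varepsilon)-O\Big(\frac{\log|\log\varepsilon|}{|\log\varepsilon|^2}\Big)
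\le\dim_H\big((\MG\setminus\DD)\cap J_\varepsilon\big)
\le\Delta(\varepsilon)+O\Big(\frac1{|\log\varepsilon|}\Big),
\]
while each of $\dim_H(\DD\cap J_\varepsilon)$ and $\dim_H(\MG\cap J_\varepsilon)$ equals
\[
2\Delta(\varepsilon)+O\Big(\frac{\log|\log\varepsilon|}{|\log\varepsilon|^2}\Big).
\]
In particular,
\[
\lim_{\varepsilon\to0}\frac{\dim_H((\MG\setminus\DD)\cap J_\varepsilon)}{\dim_H(\MG\cap J_\varepsilon)}=\frac12 .
\]
\end{theorem}

\begin{remark}
The examples are explicit. Write $1^k$ for $k$ consecutive digits $1$, and use a bar for periodic repetition. If $n$ is even and large enough, then
\[
m\big(\,\overline{1}\ 2\,1^{n+5}\,2\,1^{n+5}\,2\,1^{n}\ \overline{2\,1^{n+3}\,2\,1^{n+5}\,2\,1^{n}}\,\big)\in\cM\setminus\cD .
\]
Also, lattices with compact orbit under the diagonal group correspond to periodic sequences, so their Mordell constants lie in the closed set $\DD$. These constants are therefore not dense in $\MG$.
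\end{remark}

Our estimates do not answer the following question, whose analogue for $M\setminus L$ is asked in \cite{ELMMV}.

\begin{question}
Is the ratio in Theorem \ref{t.dim} equal to $1/2$ once $\varepsilon$ is small enough?
\end{question}

\subsection{Outline of the proof of Theorem \ref{t.dim}}
We use the two-step scheme of Freiman \cite{Freiman} and Flahive \cite{Flahive}, in the form given to it by Matheus and Moreira \cite{MM}. We look for a word $w$ of odd length with the following properties.

\smallskip\noindent
\emph{Local uniqueness.} If $m(\theta)$ is very close to $m(\overline w)$, then around a cut where it is attained $\theta$ agrees, up to reversal, with a long piece of $\overline w$.

\smallskip\noindent
\emph{Self-replication.} Under the same bound on $m(\theta)$, this piece can be continued to the right only by copies of $w$.

\smallskip
These properties isolate $m(\overline w)$ in $\cD$. If the piece can be continued freely to the left, then the resulting values belong to $\cM\setminus\cD$.

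Just above $\tau$, the relevant sequences consist of long runs of $1$'s separated by single $2$'s. As is done for the Markov spectrum in \cite{ELMMV}, we compare two such sequences one run at a time, and each step leads to an exponential equation in $\varphi$. For our word, which has three runs, Binet's formula turns the equation into an equality between two Fibonacci numbers, so it can be solved completely. It has one nontrivial solution, which occurs at the end of the first period and corresponds to sequences that are not forbidden. We exclude them by computing the next term of the expansion.

For the upper bound we use the shadowing principle of \cite{MM}: if both ends of a sequence can be redirected to $\overline1$ at arbitrarily small cost, then its value lies in $\cD$. We show that an end which cannot be redirected has only boundedly many choices for each run.

\subsection{Organization of the paper}
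Section \ref{s.prelim} describes the sequences with value close to $\tau$ and the Cantor sets they generate. Section \ref{s.expansion} contains the expansions near $\overline w$. In Section \ref{s.luSR} we prove local uniqueness and self-replication and deduce Theorem \ref{t.inf}. Section \ref{s.dim} completes the proof of Theorem \ref{t.dim}.

\section{Preliminaries}\label{s.prelim}

\subsection{Notation and basic facts}
All implied constants are absolute. We put
\[
\rho:=\varphi^{-2},\qquad \nu:=\tfrac14\varphi^{-4},\qquad\gamma:=5\nu,\qquad s_k:=-(-\rho)^k,
\]
with the convention $s_\infty=\rho^\infty=0$. The reversal of a word or sequence $\omega$ is $\omega^T$. Reversal preserves the values of the cuts, so $m(\theta^T)=m(\theta)$.

Since $\lambda_i(\theta)>a_i$, a bound on $m(\theta)$ bounds the digits. On sequences with a given bound on the digits, $\lambda_0$ is uniformly continuous. By compactness, every $t\in\cM$ can be written as $t=m(\theta)=\lambda_0(\theta)$.

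The next lemma is proved as for the Lagrange spectrum \cite[Chapter 3]{CF}.

\begin{lemma}\label{l.closure}
The set $\cD$ is the closure of $\{m(\theta):\theta\text{ periodic}\}$. If all but finitely many digits of $\theta$ equal $1$, then $m(\theta)\in\cD$.
\end{lemma}

\begin{proof}
Let $t=\limsup\lambda_i(\theta)<\infty$ and $R\in\NN^*$. There are arbitrarily large $i<i'$ such that $\lambda_i(\theta)$ is as close to $t$ as we like and the windows of radius $2R$ around $i$ and $i'$ coincide. Let $\theta'$ have period $a_i\dots a_{i'-1}$. Its windows of radius $R$ are those of $\theta$ centred in $[i,i')$. So $m(\theta')\to t$ as $R,i\to\infty$.

Conversely, let $\theta^{(l)}$ be periodic with $m(\theta^{(l)})=\lambda_0(\theta^{(l)})\to t$. Passing to a subsequence, we may assume that $\theta^{(l)}$ and $\theta^{(l+1)}$ agree on $[-2l,2l]$. Concatenate, for $l=1,2,\dots$, a power of length at least $10l$ of the period of $\theta^{(l)}$ that starts at position $0$. The values of the cuts of the resulting sequence have upper limit $t$.

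Finally, $m(\overline1\,V\,\overline1)=\lim_{l\to\infty}m(\overline{V1^l})$ for every finite word $V$.
\end{proof}

\subsection{A linearizing coordinate}
For a one-sided sequence $\omega$ with $x=[0;\omega]$, let
\[
u(\omega):=2\varphi^3\,\frac{x-\varphi^{-1}}{x+\varphi}.
\]
Substituting $1/(1+x)$ and $1/(2+x)$ for $x$ gives $u(1\omega)=-\rho\,u(\omega)$ and $u(2\omega)=-\chi(u(\omega))$, where $\chi(u):=(1+4\nu u)/(1-\nu u)$. Hence
\begin{equation}\label{e.recursion}
u(1^k2\,\omega)=s_k\,\chi(u(\omega)),\qquad
\chi(u)-\chi(u')=\frac{\gamma\,(u-u')}{(1-\nu u)(1-\nu u')}.
\end{equation}

Consider a sequence $\omega_-^T\,2\,\omega_+$, and let $x=[0;\omega_+]$, $y=[0;\omega_-]$, $u=u(\omega_+)$ and $v=u(\omega_-)$. The cuts to the left and to the right of the displayed $2$ have values $(2+x)/y$ and $(2+y)/x$, respectively. We call
\[
H(t):=\frac{2\varphi^5}{\sqrt5}\log\frac t\tau
\]
the \emph{height} of a cut of value $t$. With $\hat u=u/(2\varphi^3)$ and $\hat v=v/(2\varphi^3)$, we have
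\[
2+x=\varphi^2\,\frac{1-\varphi^{-4}\hat u}{1-\hat u},\qquad
y=\varphi^{-1}\,\frac{1+\varphi^2\hat v}{1-\hat v}.
\]
We shall use several times the identities
\begin{equation}\label{e.identities}
1+\varphi^2=\tau(1-\varphi^{-4})=\sqrt5\,\varphi,\qquad 1+\varphi^{-4}=3\varphi^{-2},\qquad 2\varphi-1=\sqrt5 .
\end{equation}
They show that the two cuts have heights $f(u,v)$ and $f(v,u)$, where
\begin{equation}\label{e.height}
f(u,v)=P(u)-\tau Q(v),\qquad P(0)=Q(0)=0,
\end{equation}
and
\begin{equation}\label{e.PQ}
\begin{aligned}
P'(u)&=\frac1{(1-\hat u)(1-\varphi^{-4}\hat u)}=1+6\varphi^{-1}\nu u+O(u^2),\\
Q'(v)&=\frac1{(1-\hat v)(1+\varphi^{2}\hat v)}=1-2\varphi^{2}\nu v+O(v^2).
\end{aligned}
\end{equation}

\subsection{Sequences with value close to $\tau$}
Let $\Sigma$ be the set of sequences in $\{1,2\}^\ZZ$ that do not contain $22$. A \emph{run} is a maximal block of $1$'s; its length may be infinite.

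\begin{lemma}\label{l.digits}
If $m(\theta)<4.3$, then $\theta\in\Sigma$.
\end{lemma}

\begin{proof}
All digits are at most $4$, so every complete quotient exceeds its integer part by more than $1/5$. Two adjacent digits that are at least $2$ would give a value above $2.2^2$. Hence every $a_i\ge2$ has both neighbours equal to $1$, and $[a_i;a_{i+1},\dots]>a_i+1/2$. A digit $4$ would give a value above $4.5\cdot1.2$. So all digits are at most $3$, and then a digit $3$ would give a value above $3.5\cdot1.25=4.375$.
\end{proof}

A cut between two $1$'s has value less than $4<\tau$. Thus only the cuts adjacent to a $2$ will matter.

\begin{lemma}\label{l.pair}
There is a constant $C_0>1$ with the following property. Let a digit $2$ of $\theta\in\Sigma$ lie between runs of lengths $j,k\le\infty$, and let $\lambda$ be the larger of the values of the two adjacent cuts. If $j=k$ is finite and odd, then $\lambda<\tau$. In all other cases
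\[
C_0^{-1}\rho^{\min\{j,k\}}\le\lambda-\tau\le C_0\,\rho^{\min\{j,k\}}.
\]
\end{lemma}

\begin{proof}
After a reversal we may assume that $x\ge y$ in the notation above, with $k$ the length of the run on the side of $x$. Put $\xi=x-\varphi^{-1}$ and $\eta=y-\varphi^{-1}$. Then
\[
\lambda-\tau=\frac{2+x}y-\tau=\frac{\xi-\tau\eta}{y}.
\]
For a sequence $\omega$ of $1$'s and $2$'s that starts with $1$, we have $[0;\omega]\in[1/\sqrt3,\sqrt3-1]$. It follows that $|u(\omega)|<0.42$ and $0.92<\chi(u(\omega))<1.08$. Since $2\varphi^3\xi=(x+\varphi)u$, formula \eqref{e.recursion} gives
\begin{equation}\label{e.xi}
2\varphi^3\xi=\vartheta s_k,\qquad 2\varphi^3\eta=\vartheta's_j,\qquad\text{with }\vartheta,\vartheta'\in(2,\,2.6).
\end{equation}
This proves the upper bound. There are three cases for the rest.
\begin{itemize}
\item If $\eta\le0$, then $\xi\ge\eta$ gives $\xi-\tau\eta\ge\max\{|\xi|,|\eta|\}$.
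\item If $\eta>0$ and $j\ne k$, then $j$ and $k$ are odd and $j\ge k+2$. Hence $\eta\le1.3\varphi^{-4}\xi$ and $\xi-\tau\eta\ge(1-1.3/\varphi)\xi>\xi/6$.
\item If $\eta>0$ and $j=k$, then $k$ is odd and $\xi<1.3\eta<\tau\eta$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{c.runs}
Let $\varepsilon\ge0$ and $m(\theta)\le\tau+\varepsilon<4.3$. Then either $\theta$ is a shift of $\overline{21^k}$ with $k$ odd, and $m(\theta)<\tau$, or the length $k$ of every run of $\theta$ satisfies $\rho^k\le C_0\varepsilon$. In particular, $\cM\cap(0,\tau]=\cD\cap(0,\tau]$.
\end{corollary}

\begin{proof}
If a run has $\rho^k>C_0\varepsilon$, then $k$ is odd and both neighbouring runs have length $k$. This propagates along the sequence. For $\varepsilon=0$ the only other sequences are $\overline1$ and $\overline1\,2\,\overline1$, so the last assertion follows from Lemma \ref{l.closure}.
\end{proof}

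\subsection{Gauss--Cantor sets with long runs of $1$'s}
Let
\[
K_n:=\{[0;1^{k_1},2,1^{k_2},2,\dots]:\ n\le k_i\le\infty\},
\]
where the list of runs stops at the first infinite one. This is a M\"obius image of the Gauss--Cantor set with alphabet $\{1,\,21^n\}$. It is therefore a regular Cantor set, and its Hausdorff and box dimensions agree \cite[Chapter 4]{PT}. The following computation parallels those in \cite{EGMR,ELMMV}.

\begin{lemma}\label{l.dimK}
If $n=|\log\varepsilon|/\log\varphi^2+O(1)$, then
\[
\dim_HK_n=\Delta(\varepsilon)+O\Big(\frac{\log|\log\varepsilon|}{|\log\varepsilon|^2}\Big).
\]
\end{lemma}

\begin{proof}
In the coordinate $u$, and up to a countable set, $K_n$ is the limit set of the maps $s_k\chi$, $k\ge n$, of the interval $[-2\rho^n,2\rho^n]$ into itself. Recall that $\chi'(0)=\gamma=\frac54\rho^2$. So for large $n$ these maps have disjoint images, and the derivative of the $k$-th one has modulus between $\rho^{k+2}$ and $\rho^{k+1}$. Define $d_n$ by $\sum_{k\ge n}\rho^{kd_n}=1$. Then $d_{n+2}\le\dim_HK_n\le d_{n+1}$: the lower bound comes from finite subsystems, and the upper bound from the natural covers.

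The number $z=d_n\log\varphi^2$ tends to $0$ and satisfies $e^{-nz}=1-e^{-z}$. Hence $nz\,e^{nz}=n(1+O(z))$ and $nz=W(n)+O(z)$. This gives
\[
d_n=\frac{W(n)}{n\log\varphi^2}+O\Big(\frac{\log n}{n^2}\Big).
\]
A bounded change of $n$ changes the main term by $O(n^{-2}\log n)$.
\end{proof}

The next result is needed only for the lower bound on the dimensions of the spectra themselves.

\begin{theorem}[Moreira \cite{Moreira,Moreira2}]\label{t.moreira}
Let $K,K'$ be regular Cantor sets of class $C^2$, with $K$ not essentially affine. Then $\dim_H(K+K')=\min\{1,\dim_HK+\dim_HK'\}$. Gauss--Cantor sets, and hence their images under smooth diffeomorphisms, are not essentially affine.
\end{theorem}

\section{Heights near a periodic word}\label{s.expansion}

In this section and the next one, $n$ is a large \emph{even} integer. We set
\[
\delta:=\rho^n,\qquad a:=n,\quad b:=n+3,\quad c:=n+5,\qquad w:=2\,1^b\,2\,1^c\,2\,1^a .
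\]
Thus
\[
s_a=-\delta,\qquad s_b=\varphi^{-6}\delta,\qquad s_c=\varphi^{-10}\delta,\qquad \Pi:=s_as_bs_c<0 .
\]
The sign of $\Pi$ reflects the fact that $w$ has odd length. We call $\theta$ \emph{admissible} if $0<H(m(\theta))\le5\delta$.

\begin{lemma}\label{l.admissible}
If $\theta$ is admissible, then $\theta\in\Sigma$, and the length $k$ of every run satisfies $k\ge n-C_1$ and $s_k\ge-\delta$. Here $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
We have $\tau<m(\theta)\le\tau+O(\delta)$, so Lemma \ref{l.digits} and Corollary \ref{c.runs} give the first two assertions. Take a $2$ next to a finite run of length $k$, and let $u$ be the coordinate on the side of this run. By \eqref{e.recursion}, \eqref{e.height} and \eqref{e.PQ},
\[
5(1+\tau)\delta\ge f(u,v)+\tau f(v,u)=(1-\tau^2)s_k+O(\delta^2).
\]
Thus $s_k>-2\delta$. The negative values of $s_k/\delta$ are of the form $-\varphi^{4l}$ with $l\in\ZZ$, so $s_k\ge-\delta$.
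\end{proof}

\subsection{First order}
A \emph{marked cut} is a cut immediately to the left of a $2$. We write it as
\[
\dots\,2\,1^{j_2}\,2\,1^{j_1}\,|\,2\,1^{k_1}\,2\,1^{k_2}\,2\,\dots
\]
and declare all lengths beyond an infinite run to be infinite. Let
\[
u_i:=u(1^{k_i}2\,1^{k_{i+1}}2\dots),\qquad v_i:=u(1^{j_i}2\,1^{j_{i+1}}2\dots).
\]
Then $u_i=s_{k_i}\chi(u_{i+1})$ and $v_i=s_{j_i}\chi(v_{i+1})$, and the cut has height $h=f(u_1,v_1)$.

For the rest of this section we assume that all runs have length at least $n-C_1$. Then
\begin{equation}\label{e.first}
u_i=s_{k_i}+O(\delta^2),\qquad v_i=s_{j_i}+O(\delta^2),\qquad h=s_{k_1}-\tau s_{j_1}+O(\delta^2).
\end{equation}
An asterisk refers to the marked cut $\dots ww|ww\dots$, so that
\[
(k_i^*)=(b,c,a,b,c,a,\dots),\qquad (j_i^*)=(a,c,b,a,c,b,\dots),
\]
\[
h^*=(\tau+\varphi^{-6})\delta+O(\delta^2).
\]
By \eqref{e.first}, $h^*$ is the largest height of a cut of $\overline w$. We say that a marked cut has \emph{depth} $i$ if $k_l=k_l^*$ and $j_l=j_l^*$ for all $l\le i$. We also put
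\[
A_i:=s_{k_1^*}\cdots s_{k_i^*},\qquad g(p):=1-(-\rho)^p\quad(p\in\ZZ),\qquad g(\infty):=1 .
\]

\begin{lemma}\label{l.compare}
Let $1\le i\le9$. Consider a marked cut of depth $i-1$ with $k_i=k_i^*+p$ and $j_i=j_i^*+q$. Then
\[
h-h^*=-\gamma^{i-1}A_i\big(g(p)-\mu_i\,g(q)\big)+O(\delta^{i+1}),
\]
where $\mu_i=\varphi^3$ if $3\mid i$, and $\mu_i=-\varphi^9$ otherwise. Moreover, $|A_i|\asymp\delta^i$.
\end{lemma}

\begin{proof}
Applying \eqref{e.recursion} $i-1$ times and using \eqref{e.PQ}, we get
\[
P(u_1)-P(u_1^*)=\gamma^{i-1}A_{i-1}(u_i-u_i^*)(1+O(\delta)),
\]
with $A_0=1$. By \eqref{e.first}, $u_i-u_i^*=-s_{k_i^*}\,g(p)+O(\delta^2)$. The same holds for $Q(v_1)-Q(v_1^*)$, with $B_i:=s_{j_1^*}\cdots s_{j_i^*}$ in place of $A_i$. This proves the formula with $\mu_i=\tau B_i/A_i$. Finally, $B_i/A_i=1$ if $3\mid i$, and $B_i/A_i=s_a/s_b=-\varphi^6$ otherwise.
\end{proof}

\subsection{An exponential equation}

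\begin{lemma}\label{l.fibonacci}
Let $p,q\in\ZZ\cup\{\infty\}$.
\begin{enumerate}
\item The only solution of $g(p)=-\varphi^9g(q)$ is $(p,q)=(0,0)$.
\item The only solutions of $g(p)=\varphi^3g(q)$ are $(0,0)$ and $(-1,2)$.
\end{enumerate}
Moreover, there is $c_1>0$ such that, if $p,q\ge-C_1-5$ and $(p,q)$ does not solve one of these equations, then the two sides of that equation differ by at least $c_1$.
\end{lemma}

\begin{proof}
Write the equation as $g(p)=\pm\varphi^eg(q)$ with $e\in\{3,9\}$. Let $F_p$, $p\in\ZZ$, be the Fibonacci numbers, so that $F_{-p}=(-1)^{p+1}F_p$. Binet's formula gives
\[
g(p)=\sqrt5\,F_p\,\varphi^{-p}\qquad(p\in\ZZ).
\]
The pair $(\infty,\infty)$ is not a solution. Neither is a pair with exactly one infinite entry, because a unit of $\ZZ[\varphi]$ is not divisible by $\sqrt5$. If one of $p,q$ is zero, then so is the other.

In the remaining case, $F_p/F_q=\pm\varphi^{e+p-q}$ is rational. Hence $q-p=e$ and $F_p=\pm F_q$, with the sign of the equation. As $e$ is odd, we have $|p|\ne|q|$, and so $\{|p|,|q|\}=\{1,2\}$. This is impossible for $e=9$. For $e=3$ it leaves $(-1,2)$ and $(-2,1)$. Since $F_{-1}=F_2$ and $F_{-2}=-F_1$, only the first is a solution.

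For the last assertion, note that $\{(g(p),g(q)):-C_1-5\le p,q\le\infty\}$ is compact and that the solutions are isolated points of this set.
\end{proof}

\subsection{Second order}
We now deal with the solution $(-1,2)$.

\begin{lemma}\label{l.second}
If a marked cut of an admissible sequence has depth $2$, and $k_3=a-1$ and $j_3=b+2$, then $|h-h^*|\gg\delta^4$.
\end{lemma}

\begin{proof}
We have $s_{a-1}=-\varphi^2s_a$ and $s_{b+2}=\varphi^{-4}s_b$. Hence
\begin{align*}
u_3-u_3^*&=s_a\big(-\varphi^2(1+\gamma s_{k_4})-(1+\gamma s_b)\big)+O(\delta^3),\\
v_3-v_3^*&=s_b\big(\varphi^{-4}(1+\gamma s_{j_4})-(1+\gamma s_a)\big)+O(\delta^3).
\end{align*}
Up to $O(\delta^2)$, we also have
\[
u_3+u_3^*=-\varphi s_a,\qquad v_3+v_3^*=3\varphi^{-2}s_b,\qquad u_2+u_2^*=v_2+v_2^*=2s_c .
\]
We apply \eqref{e.recursion} twice on each side, and then use \eqref{e.identities} and \eqref{e.PQ}. Up to $O(\delta^2)$, this gives
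\begin{align*}
\frac{P(u_1)-P(u_1^*)}{\gamma^2\Pi}
&=\big(-\sqrt5\,\varphi-\gamma(\varphi^2s_{k_4}+s_b)\big)\\
&\qquad\times\big(1+\nu(6\varphi^{-1}s_b+2s_c-\varphi s_a)\big),\\
-\tau\,\frac{Q(v_1)-Q(v_1^*)}{\gamma^2\Pi}
&=\big(\sqrt5\,\varphi-\gamma(\varphi^{-1}s_{j_4}-\varphi^3s_a)\big)\\
&\qquad\times\big(1+\nu(-2\varphi^2s_a+2s_c+3\varphi^{-2}s_b)\big).
\end{align*}
In the sum, the constant terms and the terms in $s_c$ cancel. The other linear terms coming from the second factors add up to
\[
\sqrt5\,\varphi\,\nu\,(1-2\varphi)\big(\varphi s_a+3\varphi^{-2}s_b\big)
=-\gamma\big(\varphi^2s_a+3\varphi^{-1}s_b\big).
\]
Put $\sigma=s_{k_4}/\delta$ and $\sigma'=s_{j_4}/\delta$. Since $\varphi^3-\varphi^2=\varphi$, we obtain
\[
h-h^*=-\gamma^3\,\Pi\,\delta\,E+O(\delta^5),\qquad E=\varphi^2\sigma+\varphi^{-1}\sigma'+E_0,
\]
where $E_0=\varphi+(1+3\varphi^{-1})\varphi^{-6}=1.777\dots$

By Lemma \ref{l.admissible}, $\sigma,\sigma'\ge-1$. If $\sigma\ne-1$, then $\sigma\ge-\varphi^{-4}$ and
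\[
E\ge E_0-\varphi^{-2}-\varphi^{-1}>0.7 .
\]
If $\sigma=-1$, then $E=\varphi^{-1}\sigma'-0.840\dots$ Now either $\sigma'\le\varphi^{-2}$, and $E<-0.6$, or $\sigma'\ge\varphi^2$, and $E>0.7$. Thus $|E|>0.6$ in every case.
\end{proof}

\section{Local uniqueness and self-replication}\label{s.luSR}

\subsection{Local uniqueness}

\begin{theorem}[Local uniqueness]\label{t.lu}
Let $n$ be even and large. If a marked cut of an admissible sequence has $|h-h^*|\le\delta^{11/2}$, then it has depth $5$.
\end{theorem}

\begin{proof}
Suppose that the cut has depth $i-1$, where $1\le i\le5$, and write $k_i=k_i^*+p$ and $j_i=j_i^*+q$. By Lemma \ref{l.admissible}, $p,q\ge-C_1-5$. Lemma \ref{l.compare} gives
\[
g(p)-\mu_i\,g(q)=O(\delta^{1/2}).
\]
For large $n$, Lemma \ref{l.fibonacci} shows that either $(p,q)=(0,0)$, or $i=3$ and $(p,q)=(-1,2)$. Lemma \ref{l.second} excludes the second possibility. So the cut has depth $i$.
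\end{proof}

\subsection{Self-replication}

\begin{theorem}[Self-replication]\label{t.sr}
Let $n$ be even and large, and let $\theta$ be admissible with $H(m(\theta))\le h^*+\delta^{11/2}$. If $\theta$ has a marked cut of depth $5$, then the part of $\theta$ to the right of this cut is $www\cdots$.
\end{theorem}

\begin{proof}
It suffices to prove that $(k_6,k_7,k_8)=(a,b,c)$. Indeed, the marked cut three runs further to the right then has depth $5$, and the argument can be repeated. Let $h'$ be the height of that cut. Its first eight left runs and its first two right runs are those of $\overline w$. Note that $|g(p)|\ge1-\rho^2$ whenever $p\ne0$.

Write $k_6=a+p$. Then $s_{k_6}=-\delta(1-g(p))$, so $g(p)\ge0$ by Lemma \ref{l.admissible}. Lemma \ref{l.compare} with $i=3$ gives
\[
h'-h^*=-\gamma^2\,\Pi\,g(p)+O(\delta^4).
\]
As $\Pi<0$, the assumption $p\ne0$ would give $h'>h^*+\delta^{11/2}$. Hence $k_6=a$.

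There is thus a marked cut six runs to the right of the original one. Call its height $h''$. For $i=1$ and then for $i=2$, write $k_{6+i}=k_i^*+p$. Since $A_{i+3}=\Pi A_i$, Lemma \ref{l.compare} gives
\begin{align*}
h''-h^*&=-\gamma^{i-1}A_i\,g(p)+O(\delta^{i+1}),\\
h'-h^*&=-\gamma^{i+2}\,\Pi A_i\,g(p)+O(\delta^{i+4}).
\end{align*}
If $p\ne0$, the two main terms have opposite signs and orders $\delta^i$ and $\delta^{i+3}\ge\delta^5$. One of $h',h''$ then exceeds $h^*+\delta^{11/2}$, a contradiction. Hence $k_7=b$ and $k_8=c$.
\end{proof}

\subsection{A Cantor set in $\cM\setminus\cD$ and the proof of Theorem \ref{t.inf}}
Consider the open interval
\[
I_n:=\{t>0:|H(t)-h^*|<\delta^{11/2}\}.
\]
For a one-sided sequence $\omega$ with $[0;\omega]\in K_{n+1}$, put
\[
\theta_\omega:=\omega^T\,2\,1^c\,2\,1^c\,2\,1^a\,www\cdots .
\]

\begin{theorem}\label{t.cantor}
Let $n$ be even and large. Then $\cD\cap I_n=\{m(\overline w)\}$. The set
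\[
X_n:=\{m(\theta_\omega):[0;\omega]\in K_{n+1}\}
\]
is a M\"obius image of $K_{n+1}$ contained in $I_n\setminus\{m(\overline w)\}$. In particular, $X_n\subset\cM\setminus\cD$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t.inf} assuming Theorem \ref{t.cantor}]
The intervals $I_n$ lie to the right of $\tau$ and converge to $\tau$. By Corollary \ref{c.runs}, $\cM\setminus\cD$ has no point in $(0,\tau]$. Hence $\inf(\cM\setminus\cD)=\tau$, and we apply \eqref{e.perron}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.cantor}]
Let $\theta$ be periodic with $m(\theta)\in I_n$. Since $\tau+\varphi^{-6}<5$, the sequence $\theta$ is admissible. The value $m(\theta)$ is attained at a cut adjacent to a $2$, and after a reversal we may assume that this cut is marked. By Theorems \ref{t.lu} and \ref{t.sr}, $\theta$ ends with $www\cdots$. Being periodic, it is a shift of $\overline w$. Lemma \ref{l.closure} now gives $\cD\cap I_n=\{m(\overline w)\}$.

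Next we locate the highest cut of $\theta_\omega$. Every cut adjacent to a $2$ is a marked cut of $\theta_\omega$ or of $\theta_\omega^T$, so \eqref{e.first} applies to it. All runs have length at least $n$, so $s_{k_1}\le\varphi^{-2}\delta$. If $j_1\ne a$, then $s_{j_1}\ge-\varphi^{-4}\delta$, and the height is at most $\delta+O(\delta^2)$. If $(j_1,k_1)=(a,c)$, the height is $(\tau+\varphi^{-10})\delta+O(\delta^2)$. Both are less than $h^*$.

The remaining cuts are those at the beginning of the $r$-th displayed copy of $w$, for $r\ge1$. Let $h_r$ be their heights. At the $r$-th of these cuts, all right runs and the first $3r-1$ left runs are those of $\overline w$, and $j_{3r}=c=j_{3r}^*+2$. Lemma \ref{l.compare} gives
\[
h_r-h^*=\varphi^3g(2)\,\gamma^{3r-1}\,\Pi^r+O(\delta^{3r+1})\qquad(r=1,2),
\]
and $h_r-h^*=O(\delta^9)$ uniformly for $r\ge3$. Since $g(2)>0$ and $\Pi<0$, we have $h_1<h^*$ and $0<h_2-h^*\asymp\delta^6$. So the cut with $r=2$ is the highest one, and $m(\theta_\omega)\in I_n\setminus\{m(\overline w)\}$. Finally,
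\[
m(\theta_\omega)=\frac{2+[0;\overline{1^b,2,1^c,2,1^a,2}\,]}{[0;1^a,2,1^c,2,1^b,2,1^a,2,1^c,2,1^c,2,\omega]}
\]
is a M\"obius function of $[0;\omega]$.
\end{proof}

\section{Hausdorff dimensions and end of the proof of Theorem \ref{t.dim}}\label{s.dim}

The map $\psi$ is bi-Lipschitz near $\tau$, and multiplying $\varepsilon$ by a bounded factor changes $\Delta(\varepsilon)$ by $O(\log|\log\varepsilon|/|\log\varepsilon|^2)$. It therefore suffices to prove Theorem \ref{t.dim} for $\cD$ and $\cM$ in the interval $(\tau,\tau+\varepsilon)$.

Let $\varepsilon>0$ be small. Let $n_0$ be the least integer with $\rho^{n_0}\le C_0\varepsilon$, and let $n$ be the least even integer with $5\rho^n<H(\tau+\varepsilon)$. Both are equal to $|\log\varepsilon|/\log\varphi^2+O(1)$.

\subsection{The two spectra}

\begin{proposition}\label{p.spectra}
We have
\begin{align*}
2\dim_HK_{n+4}&\le\dim_H(\cD\cap(\tau,\tau+\varepsilon))\\
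&\le\dim_H(\cM\cap(\tau,\tau+\varepsilon))\le2\dim_HK_{n_0}.
\end{align*}
\end{proposition}

\begin{proof}
Every $t\in\cM\cap(\tau,\tau+\varepsilon)$ is the value of a marked cut of a sequence $\theta$ with $m(\theta)=t$. By Corollary \ref{c.runs},
\begin{equation}\label{e.xy}
t=\frac{2+x}{y}\qquad\text{with }x,y\in K_{n_0}.
\end{equation}
The Hausdorff and box dimensions of $K_{n_0}$ agree, so the upper bound follows.

For the lower bound, consider the sequences
\[
\omega_-^T\,2\,1^a\,|\,2\,1^b\,2\,\omega_+,\qquad [0;\omega_\pm]\in K_{n+4}.
\]
By \eqref{e.first}, the displayed cut has height $(\tau+\varphi^{-6})\delta+O(\delta^2)$, and all other cuts have height at most $(\tau+\varphi^{-10})\delta+O(\delta^2)$. So $m$ is attained at the displayed cut and lies in $(\tau,\tau+\varepsilon)$. By Lemma \ref{l.closure}, it belongs to $\cD$ when both $\omega_\pm$ end in $\overline1$. Since $\cD$ is closed, it belongs to $\cD$ for all $\omega_\pm$.

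The logarithm of this value is
\[
\log\big(2+[0;1^b,2,\omega_+]\big)-\log\,[0;1^a,2,\omega_-].
\]
These logarithms form the sum of two smooth diffeomorphic images of $K_{n+4}$. Since $\dim_HK_{n+4}<1/2$, Theorem \ref{t.moreira} gives the result.
\end{proof}

\subsection{An upper bound for the difference set}

\begin{proposition}\label{p.upper}
There is an absolute constant $N$ such that
\[
\dim_H\big((\cM\setminus\cD)\cap(\tau,\tau+\varepsilon)\big)\le\dim_HK_{n_0}+\frac{\log N}{n_0\log\varphi^2}.
\]
\end{proposition}

\begin{proof}
Fix a rational number $t'\in(\tau,\tau+\varepsilon)$ and put $\varepsilon'=t'-\tau$. Let
\[
V=2\,1^{k_1}\,2\cdots2\,1^{k_l}\,2,\qquad l\ge1,
\]
be a finite word. Call $k\in\NN^*$ a \emph{successor} of $V$ if $V1^k2$ occurs in a sequence with $m\le t'$. Call $k$ \emph{long} if $C_0\rho^k\le\varepsilon'$.

By Corollary \ref{c.runs}, a successor that is not long either equals $k_1$ or satisfies $\varepsilon'/C_0<\rho^k\le C_0\varepsilon'$. The number of such successors is bounded by an absolute constant $N_0$. Put $N=N_0+2$, and call $V$ \emph{rich} if it has more than $N$ successors. A rich word has at least three long successors.

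Let $Z(t')$ be the set of numbers $[0;\omega]$ such that $2\omega$ is a right tail of a sequence with $\tau<m\le t'$, and only finitely many prefixes of $2\omega$ are rich. We claim that
\begin{equation}\label{e.Z}
\dim_HZ(t')\le\frac{\log N}{n_0\log\varphi^2}.
\end{equation}
We may discard the countably many $\omega$ with an infinite run. We may also fix a prefix $V$ such that neither $V$ nor any longer prefix is rich, since there are countably many choices. The next $l$ runs can then be chosen in at most $N^l$ ways. They have lengths at least $n_0$, so each choice determines an interval of length $O(\rho^{n_0l})$. This proves \eqref{e.Z}.

Now let $t\in(\cM\setminus\cD)\cap(\tau,\tau+\varepsilon)$. Take $\theta=\omega_-^T\,|\,2\,\omega_+$ with $m(\theta)=t$ attained at the displayed cut, so that \eqref{e.xy} holds with $x=[0;\omega_+]$ and $y=[0;\omega_-]$. Since $\cD$ is closed, there are a rational $t'\in(t,\tau+\varepsilon)$ and $\eta>0$ such that
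\begin{equation}\label{e.gap}
\cD\cap[t-\eta,t'+\eta]=\emptyset .
\end{equation}
We show that $x\in Z(t')$ or $y\in Z(t')$.

Choose $R\ge2$ so that, in $\{1,2\}^\ZZ$, changing digits at distance more than $R$ from a cut changes its value by less than $\eta$. Suppose that $x,y\notin Z(t')$. Then $2\omega_+$ has a rich prefix $V_+$ of length at least $3R$. Choose long successors $k',k,k''$ of $V_+$ with $s_{k'}<s_k<s_{k''}$. There are sequences with $m\le t'$ in which $V_+$ is followed by tails $\omega'=1^{k'}2\dots$ and $\omega''=1^{k''}2\dots$ By \eqref{e.xi},
\begin{equation}\label{e.between}
[0;\omega']<[0;1^k,2,\overline1\,]<[0;\omega''].
\end{equation}
In $\theta$, replace everything after $V_+$ by $1^k2\,\overline1$. Perform the symmetric operation on the left, using a rich prefix $V_-$ of $2\omega_-$ of length at least $3R$. Call the result $\tilde\theta$. We bound the values of its cuts.
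\begin{itemize}
\item A cut within distance $R$ of the central $2$ has changed by less than $\eta$. So its value is at most $t+\eta$, and the value of the marked cut is at least $t-\eta$.
\item Take a cut inside $V_+$ or at its right end, at distance more than $R$ from the central $2$. If $V_+$ is followed by $\omega'$ or by $\omega''$, its value is at most $t'+\eta$, whatever precedes $V_+$. This value is a monotone function of the continued fraction that follows $V_+$. By \eqref{e.between}, it is at most $t'+\eta$ in $\tilde\theta$ as well.
\item The two cuts adjacent to the new $2$ on the right have value at most $\tau+C_0\rho^k\le t'$, by Lemma \ref{l.pair}. The other new cuts on the right lie between two $1$'s.
\end{itemize}
The same bounds hold on the left. Hence $m(\tilde\theta)\in[t-\eta,t'+\eta]$. But $m(\tilde\theta)\in\cD$ by Lemma \ref{l.closure}, which contradicts \eqref{e.gap}.

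Thus $(\cM\setminus\cD)\cap(\tau,\tau+\varepsilon)$ is contained in a Lipschitz image of the countable union
\[
\bigcup_{t'}\Big(\big(Z(t')\times K_{n_0}\big)\cup\big(K_{n_0}\times Z(t')\big)\Big).
\]
The Hausdorff dimension of a product is at most the Hausdorff dimension of one factor plus the upper box dimension of the other. The proposition now follows from \eqref{e.Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.dim}]
By the choice of $n$, we have $I_n\subset(\tau,\tau+\varepsilon)$. Theorem \ref{t.cantor} therefore gives
\[
\dim_H\big((\cM\setminus\cD)\cap(\tau,\tau+\varepsilon)\big)\ge\dim_HK_{n+1}.
\]
Combine this with Propositions \ref{p.spectra} and \ref{p.upper}, and apply Lemma \ref{l.dimK} to $K_{n_0}$, $K_{n+1}$ and $K_{n+4}$.
\end{proof}

\end{document}
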